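# Pathwise inequalities for local time: several marginals and non-convex payoffs

Claude

*Autonomous unpublished manuscript*

We construct sharp pathwise upper and lower bounds for convex functions of Brownian local time when the law of the process is prescribed at finitely many stopping times. The laws, including the initial one, need only increase in convex order. The extremal embeddings are computed from convex envelopes and one scalar differential equation per marginal. For a single marginal we also dispense with convexity of the payoff. We describe all possible laws of the stopped local time, find the best bounds on its quantiles, and obtain a sharp pathwise inequality for every Lipschitz payoff.

## 1. Introduction

This paper is about inequalities of the form

$$
F(L_{t_n})\le \sum_{i=0}^n H_i(B_{t_i})+\sum_{i=1}^n\big(M^i_{t_i}-M^i_{t_{i-1}}\big),\qquad 0=t_0\le t_1\le\dots\le t_n, \tag{1}
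$$

where $B$ is a Brownian motion with local time $L$ at zero and the $M^i$ are martingales. Let $\mu_0,\dots,\mu_n$ be integrable laws increasing in convex order. Write $\mathcal T(\mu_0,\dots,\mu_n)$ for the set of finite stopping times $0=\tau_0\le\dots\le\tau_n$ such that $B_{\tau_i}\sim\mu_i$ and $(B_{t\wedge\tau_n})$ is uniformly integrable. If optional stopping applies, (1) gives

$$
\mathbb E F(L_{\tau_n})\le\sum_{i=0}^n\int H_i\,d\mu_i \tag{2}
$$

on this set. We call (1) *sharp* if it is an almost sure equality at some element of the set.

Cox, Hobson and Obłój [9, Theorems 2.6 and 2.7] found a sharp inequality for $n=1$, $\mu_0=\delta_0$ and $F$ convex and increasing. Equality holds at the embedding of Vallois [22, 23]. We extend their result in two directions.

First, in Section 2, we give sharp versions of (1) and of its reverse for convex Lipschitz $F$, every $n$ and arbitrary marginals (Theorems 2.2 and 2.5). We compute the stopping boundaries and the extremal laws of the local time. The same embeddings are optimal for all convex $F$ and all dates at once, and they pass to a continuum of marginals.

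The closest earlier work is by Claisse, Guo and Henry-Labordère [7]. They proved the reverse inequality for $n=1$. Under additional assumptions they also constructed a two-marginal embedding with monotone boundaries, as a first step towards the two-marginal hedging problem. They observed that monotonicity must be abandoned in general, and that their method then does not determine the boundary. They treated a continuum of marginals when the one-marginal Vallois times are already ordered. Cox [8] discusses a Vallois construction with a general initial law.

Beiglböck, Cox and Huesmann [1] established, non-constructively, the existence and barrier structure of multi-marginal versions of the classical embeddings; see also [6]. Abstract duality theorems are given in [4, 12]. What Section 2 adds is the computation of the optimizers on both sides of (2), with Lipschitz $H_i$. For the maximum and for Root's embedding, the corresponding problems are treated in [13, 15] and [10].

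Second, in Section 3, we take $n=1$ and $\mu_0=\delta_0$ and drop convexity. Theorem 3.2 characterizes the laws of $L_\tau$ compatible with $\mu_1$. Theorem 3.4 shows that inequalities of the form used in [9] give the sharp bound for every Lipschitz $F$. Joint laws of the terminal value with the maximum or the local time were studied in [18, 20, 24]. Obłój and Yor [16, Proposition 9], seeking an analogue for local time of the Blackwell–Dubins bound [5], obtained a necessary condition in the excess wealth order. Our condition is necessary and sufficient, and it yields the best bound on $\mathbb P(L_\tau\ge k)$. We do not treat non-convex payoffs with several marginals.

**Notation.** The filtration satisfies the usual conditions, and $\mathcal F_0$ carries a sequence of independent uniform variables, independent of $B$. The local times $L^a$ are jointly continuous, $|B-a|-L^a$ is a martingale, and $L=L^0$. We put $Z=(B,L)$ and $\rho_k=\inf\{t:L_t>k\}$. Monotonicity is meant in the weak sense, and second derivatives are distributions.

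A finite stopping time $\tau$ is called UI if $(B_{t\wedge\tau})$ is uniformly integrable. This holds if and only if

$$
\mathbb E L_\tau\le \mathbb E|B_\tau|-\mathbb E|B_0|<\infty, \tag{3}
$$

and the first inequality is then an equality. Indeed, (3) gives $\mathbb E|B_{t\wedge\tau}|\le\mathbb E|B_\tau|$, so $B_{t\wedge\tau}\to B_\tau$ in $L^1$ by the lemmas of Fatou and Scheffé. The converse is optional stopping.

## 2. Convex functions of the local time with several marginals

We treat the upper and lower bounds together, labelling the two cases (max) and (min). We first attach an inequality to any family of boundaries, and then find the boundaries that fit the marginals.

### 2.1. Inequalities for given boundaries

Let $\psi_1,\dots,\psi_n:\mathbb R\to[0,\infty]$, and define closed sets $R_i\subset\mathbb R^2$ as follows.

- In case (max), $\psi_i$ is upper semicontinuous and $R_i=\{(x,l):l\le\psi_i(x)\}$.
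- In case (min), $\psi_i$ is lower semicontinuous and not identically infinite, and $R_i=\{(x,l):l\ge\psi_i(x)\}$.

Let $F:\mathbb R_+\to\mathbb R$ be convex and Lipschitz, with right derivative $F'$. Put $\kappa=F'(\infty)$ and $c=\kappa-F'(0)$. We allow $Z$ to start from any point of $\mathbb R^2$ by adding a constant to $L$. With $T_i=\inf\{t\ge0:Z_t\in R_i\}$, define backwards in $i$

$$
f_{n+1}(x,l)=\kappa-F'(l\vee0),\qquad f_i(z)=\mathbb E^z\big[f_{i+1}(Z_{T_i});\,T_i<\infty\big]. \tag{4}
$$

Set $h_{n+1}=0$ and, for $i\le n$,

$$
h_i(x)=\int_0^\infty\big(f_i(x,m)-f_i(0,m)\big)\,dm\quad\text{(max)},\qquad h_i(x)=f_i(0,0)|x|\quad\text{(min)}.
$$

Finally, let

$$
u_i(x,l)=h_i(x)-\int_0^l f_i(x,m)\,dm,\qquad l\ge0. \tag{5}
$$

The idea of integrating hitting functionals along the increasing coordinate comes from the work of Cox and Wang [11] and Cox, Obłój and Touzi [10] on Root's embedding.

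**Lemma 2.1.** *For $i\le n$ the function $u_i$ is Lipschitz. The process $u_i(Z)$ is a supermartingale in case (max) and a submartingale in case (min). If $\sigma\le\tau$ are UI and, almost surely, for all $t\in[\sigma,\tau)$,*

$$
L_t\ge\psi_i(B_t)\quad\text{(max)},\qquad L_t\le\psi_i(B_t)\quad\text{(min)}, \tag{6}
$$

*then $\mathbb E u_i(Z_\sigma)=\mathbb E u_i(Z_\tau)$.*

*Proof.* Use the convention $f_i(Z_\infty)=0$. For any initial law and any stopping times $\sigma\le\sigma'\le\infty$ we claim that

$$
\mathbb E f_i(Z_{\sigma'})\le\mathbb E f_i(Z_\sigma). \tag{7}
$$

This is clear for $i=n+1$. If $T_i(\sigma)$ is the first entrance to $R_i$ at or after $\sigma$, the strong Markov property gives $\mathbb E f_i(Z_\sigma)=\mathbb E f_{i+1}(Z_{T_i(\sigma)})$. Since $T_i(\sigma)\le T_i(\sigma')$, the claim follows by induction. In particular $0\le f_i\le f_{i+1}\le c$ and $f_i(x,m)\ge f_i(0,m)$.

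The local time $\xi$ gained at zero while $B$ travels from $x$ to $y$ has mean $|x-y|+|y|-|x|\le2|x-y|$. By (7), $f_i(x,m)\ge\mathbb E f_i(y,m+\xi)$. Integrating in $m$, and then exchanging $x$ and $y$, we get for every bounded interval $I$

$$
\Big|\int_I\big(f_i(x,m)-f_i(y,m)\big)\,dm\Big|\le2c|x-y|. \tag{8}
$$

Hence $h_i$ and $u_i$ are finite and Lipschitz.

Let $\Phi_N(x,l)=\int_0^N f_i(x,l\pm s)\,ds$, with the plus sign in case (max) and the minus sign in case (min). By (7) and (8), $\Phi_N(Z)$ is a bounded continuous supermartingale. Under (6), for each $s>0$ the process $(B,L\pm s)$ avoids $R_i$ during $[\sigma,\tau)$. Its entrance times after $\sigma$ and after $\tau$ therefore coincide, and so $\mathbb E\Phi_N(Z_\sigma)=\mathbb E\Phi_N(Z_\tau)$.

The difference $\Phi_N(x,l)-\Phi_N(0,0)$ is bounded in modulus by $c(2|x|+l)$. In case (max) it tends to $u_i(x,l)$ as $N\to\infty$, because $f_i(0,m)\le f_{n+1}(0,m)\to0$. In case (min) we have $f_i(x,m)=f_i(0,0)$ for $m<0$, since $Z$ cannot enter $R_i$ before reaching $(0,0)$. The limit is then $-u_i(x,l)+f_i(0,0)(|x|-l)$. The assertions follow by dominated convergence and the martingale property of $|B|-L$. □

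Let $N^i$ be the martingale in the Doob–Meyer decomposition of $u_i(Z)$. Put $M^i=N^i+\kappa(L-|B|)$ and $H_0(x)=F(0)+h_1(x)-\kappa|x|$. For $1\le i\le n$ put

$$
H_i(x)=h_{i+1}(x)-h_i(x)+\kappa|x|\mathbf 1_{\{i=n\}}-
\begin{cases}0&\text{(max)},\\[2pt] \int_0^\infty(f_{i+1}-f_i)(x,m)\,dm&\text{(min)}.\end{cases} \tag{9}
$$

**Theorem 2.2.** *The $H_i$ are Lipschitz, and each $M^i$ stopped at a UI time is uniformly integrable. Almost surely, for all $t_1\le\dots\le t_n$, inequality (1) holds in case (max) and its reverse holds in case (min).*

*There is equality at UI times $0=\tau_0\le\dots\le\tau_n$ if, for each $i$, we have $Z_{\tau_i}\in R_i$ and (6) holds on $[\tau_{i-1},\tau_i)$.*

*Proof.* The function $f_{i+1}-f_i$ is nonnegative and vanishes on $R_i$. So the integral in (9) is finite at any point where $\psi_i$ is finite, and by (8) it is then finite everywhere and Lipschitz. If $\tau$ is UI, then $u_i(Z_{t\wedge\tau})$ is dominated by a multiple of $1+|B_{t\wedge\tau}|+L_\tau$. It is thus of class (D), which gives the uniform integrability.

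Since $F(l)=F(0)+\kappa l+u_{n+1}(x,l)$, we can telescope:

$$
F(L_{t_n})=F(0)+\kappa L_{t_n}+h_1(B_0)+\sum_{i=1}^n\big[u_i(Z_{t_i})-u_i(Z_{t_{i-1}})\big]+\sum_{i=1}^n(u_{i+1}-u_i)(Z_{t_i}).
$$

The $i$th term of the first sum is at most $N^i_{t_i}-N^i_{t_{i-1}}$ in case (max), and at least this in case (min). Under (6) the difference has mean zero by Lemma 2.1, so it vanishes. For the second sum,

$$
(u_{i+1}-u_i)(x,l)=h_{i+1}(x)-h_i(x)-\int_0^l(f_{i+1}-f_i)(x,m)\,dm .
$$

Replacing the upper limit $l$ by $0$ in case (max), or by $\infty$ in case (min), gives the required bound and changes nothing when $(x,l)\in R_i$. □

**Remark.** The functions (4) are easy to compute. On the section of $R_i$ at level $l$ we have $f_i=f_{i+1}$, and $f_i(\cdot,l)$ is affine on each interval that avoids this section and $0$. If $0$ is outside the section and $\phi_\pm(l)$ are its nearest points on either side, excursion theory gives for $y(l)=f_i(0,l)$ the linear equation

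$$
y'=\sum_\pm\frac{y-f_{i+1}(\phi_\pm(l),l)}{2|\phi_\pm(l)|}.
$$

In the setting of [9], $\kappa-y$ is the function called $\Sigma$ there.

### 2.2. Arbitrary marginals

For a finite measure $\nu$ with a first moment, let $U_\nu(a)=\frac12\int|x-a|\,\nu(dx)$, so that $U_\nu''=\nu$. We describe the step from $\alpha=\mu_{i-1}$ to $\beta=\mu_i$. The function $D=U_\beta-U_\alpha$ is nonnegative and vanishes at $\pm\infty$.

Given a measure $0\le\nu\le\alpha$ and a number $v\ge0$, put $O=U_\beta-U_\nu$. Let $Q$ be the largest function below $O$ that is convex on each of $(-\infty,0]$ and $[0,\infty)$ and satisfies $Q(0)\le O(0)-v$. Since $O$ is 1-Lipschitz, so is $Q$, and $Q(0)=O(0)-v$. Away from $0$, $Q$ is locally affine where $Q<O$. Define

$$
V[\nu,v]=O-Q,\qquad \lambda[\nu,v]=\nu+V[\nu,v]''=\beta-Q'',
$$

and let $r(\nu,v)=Q'(0-)-Q'(0+)$. Explicitly,

$$
r(\nu,v)=\sup_{a>0}\frac{O(0)-v-O(a)}{a}+\sup_{a<0}\frac{O(0)-v-O(a)}{|a|}. \tag{10}
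$$

The signed measure $\lambda$ has mass $\beta(\{0\})+r$ at zero. It is a variant, with a prescribed value of the potential at zero, of the shadow of Beiglböck and Juillet [3]. The convexity argument below is a version of one in [2].

**Lemma 2.3.**

(i) *$V[0,0]=0$, $V[\alpha,D(0)]=D$ and $r(\alpha,D(0))=0$.*

(ii) *If $\nu\le\tilde\nu$ and $v\le\tilde v$, then $V[\nu,v]\le V[\tilde\nu,\tilde v]$, and $0\le\lambda[\nu,v]\le\lambda[\tilde\nu,\tilde v]\le\beta$ on $\mathbb R\setminus\{0\}$.*

(iii) *The function $r$ is bounded, increasing in $\nu$ and decreasing in $v$. With the total variation norm on $\nu$, both $r$ and $V$ (locally uniformly) are continuous in $(\nu,v)$.*

*Proof.* (i) The first identity holds because $U_\beta$ is convex. For $(\nu,v)=(\alpha,D(0))$ we have $0\le Q\le D$ and $Q(0)=0$. Convexity on each half-line then forces $Q=0$.

(ii) The function $g=U_{\tilde\nu}-U_\nu$ is convex, so $\tilde Q+g$ competes in the definition of $Q$. Hence $\tilde V-V=Q-\tilde Q-g\ge0$.

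Let $a\ne0$. If $\tilde V(a)=0$, then $Q-\tilde Q$ touches its convex minorant $g$ at $a$. If $\tilde V(a)>0$, then $\tilde Q$ is affine near $a$. In either case $Q-\tilde Q$ has a local supporting line at $a$. Being continuous, it is therefore convex on each half-line, and $Q''\ge\tilde Q''\ge0$ off zero. Comparison with $\lambda[0,0]=0$ gives nonnegativity.

(iii) Boundedness and monotonicity in $v$ follow from (10). Monotonicity in $\nu$ follows from (ii), because $V(0)=v$ and

$$
\beta(\{0\})+r=\nu(\{0\})+V'(0+)-V'(0-).
$$

For any $\nu,\tilde\nu$, the function $U_\nu-U_{\tilde\nu}$ is $\frac12\|\nu-\tilde\nu\|$-Lipschitz. This gives $|r(\nu,v)-r(\tilde\nu,v)|\le\|\nu-\tilde\nu\|$. Since $|a|$ is affine on each half-line, it also gives $|V-\tilde V|(a)\le|v-\tilde v|+\|\nu-\tilde\nu\||a|$. Finally $r(\nu,\cdot)$ is finite, convex and lower semicontinuous on $[0,\infty)$, hence continuous. □

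We now define recursively the intended law $\pi_i$ of $Z_{\tau_i}$, starting from $\pi_0=\mu_0\otimes\delta_0$. For $k\ge0$, let $A_k=[0,k]$ in case (max) and $A_k=(k,\infty)$ in case (min). Put $\nu_k=\pi_{i-1}(\cdot\times A_k)$, and let $v=v_i$ solve

$$
\begin{aligned}
2v'(k)&=\max\{r(\nu_k,v(k)),0\},& v(0)&=0&&\text{(max)},\\
2v'(k)&=\min\{r(\nu_k,v(k)),0\},& v(0)&=D(0)&&\text{(min)}.
\end{aligned} \tag{11}
$$

In case (min), $v$ is held at zero once it gets there. The right-hand sides are bounded, measurable in $k$, and continuous and decreasing in $v$, so there is a unique absolutely continuous solution. Since $k\mapsto\nu_k$ is right-continuous in total variation, the right derivative $v'$ exists everywhere and is right-continuous.

With $V_k=V[\nu_k,v(k)]$, set

$$
\pi_i(\cdot\times A_k)=\hat\nu_k:=\nu_k+V_k''-2v'(k)\delta_0, \tag{12}
$$

$$
\psi_i(x)=\sup\{k:V_k(x)=0\}\quad\text{(max)},\qquad \psi_i(x)=\inf\{k:V_k(x)=0\}\quad\text{(min)}, \tag{13}
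$$

where $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

**Lemma 2.4.** *We have $0\le V_k\le D$. As $k\to\infty$, $V_k\uparrow D$ in case (max) and $V_k\downarrow0$ in case (min). Formula (12) defines a probability measure on $\mathbb R\times\mathbb R_+$ with first marginal $\beta$, and $\beta-\hat\nu_k$ is carried by $\{V_k=0\}$.*

*Proof.* By Lemma 2.3, $r(\nu,w)\le0$ for $w\ge D(0)$. So $0\le v\le D(0)$ and $0\le V_k\le D$. In case (max) both $\nu_k$ and $v(k)$ increase, and in case (min) both decrease. Hence $V_k$, and $\hat\nu_k$ off zero, move in the same direction. Off zero we also have $0\le\hat\nu_k\le\beta$, and $\beta-\hat\nu_k=Q''$ vanishes on $\{V_k>0\}$.

Consider the mass at zero, which is $\beta(\{0\})+r_k-2v'(k)$ with $r_k=r(\nu_k,v(k))$. In case (max), suppose that $r_k<0$. Then $r(\nu_m,w)<0$ for all $m\le k$ and all $w$ near $v(k)$. So $v$ is constant on $[0,k]$, and $v(k)=0$. In case (min) the same argument shows that $r_k>0$ would force $v(k)=D(0)$, a contradiction; thus $r_k\le0$. In both cases we obtain

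$$
\hat\nu_k(\{0\})=\beta(\{0\})+\min\{r(\nu_k,0),0\}\,\mathbf 1_{\{v(k)=0\}}. \tag{14}
$$

This moves in the same direction as $\nu_k$, is at most $\beta(\{0\})$, and equals $\beta(\{0\})$ if $V_k(0)>0$. It is nonnegative, because $V\ge0=V(0)$ implies $\lambda(\{0\})\ge0$.

The family $\hat\nu_k$ is right-continuous as a distribution by Lemma 2.3(iii), and hence as a measure by monotonicity. As $k\to\infty$, the monotone families $\nu_k$, $V_k$ and $\hat\nu_k$ converge. By (12) so does $v'(k)$, and its limit is zero because $v$ is bounded.

In case (max), $\nu_\infty=\alpha$ and $(D-V_\infty)''=\beta-\hat\nu_\infty\ge0$. In case (min), $\nu_\infty=0$ and $V_\infty''=\hat\nu_\infty\ge0$. A convex function vanishing at $\pm\infty$ is zero. So $(V_\infty,\hat\nu_\infty)$ equals $(D,\beta)$ in the first case and $(0,0)$ in the second, as required. □

The sets $\{V_k=0\}$ are closed and monotone in $k$, so $\psi_i$ has the semicontinuity required in Section 2.1.

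The process $Z$ is a Feller process on $\mathbb R\times\mathbb R_+$. Splitting its path at the first zero of $B$ shows that its potential kernel is

$$
G\big((x,l);\,da\times[0,k]\big)=\mathbf 1_{\{l\le k\}}\big(|x|+|a|-|x-a|+k-l\big)\,da. \tag{15}
$$

In particular $\pi G$ is locally finite for every probability measure $\pi$. We use the following result.

**Rost's theorem** [19]. *Let $G$ be the potential kernel of a standard Markov process, and let $\pi,\pi'$ be probability measures. If $\pi G$ is $\sigma$-finite and $\pi'G\le\pi G$, then the process started from $\pi$ has law $\pi'$ at some finite randomized stopping time.*

By the strong Markov property, the expected occupation measure before that time is $\pi G-\pi'G$.

**Theorem 2.5.** *Let $\mu_0,\dots,\mu_n$ be any integrable laws increasing in convex order. In each of the cases (max) and (min) there is $(\tau_i)\in\mathcal T(\mu_0,\dots,\mu_n)$ with the following properties.*

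(i) *$Z_{\tau_i}\sim\pi_i$. In particular,*

$$
\mathbb P(L_{\tau_i}>k)=2\sum_{j=1}^i|v_j'(k)|,\qquad k\ge0. \tag{16}
$$

(ii) *For every convex Lipschitz $F$, the inequality of Theorem 2.2 built from the boundaries (13) is an equality at $(\tau_i)$.*

(iii) *Almost surely on $\{L_{\tau_i}>0,\ B_{\tau_i}\ne0\}$,*

$$
\tau_i=\inf\{t\ge\tau_{i-1}:\ Z_t\in R_i,\ L_t>0,\ B_t\ne0\}. \tag{17}
$$

*If $\mu_0=\delta_0$ and $\mu_1,\dots,\mu_n$ have no atom at zero, these events have probability one, so no randomization is used.*

*Proof.* (i) Let $W_k=V_k$ in case (max) and $W_k=D-V_k$ in case (min), and put $w(k)=W_k(0)$. Then $0\le W_k\uparrow D$ and $w(0)=0$. By (12),

$$
(\pi_i-\pi_{i-1})(\cdot\times[0,k])=W_k''-2w'(k)\delta_0 .
$$

The finite signed measure $W_k''$ has total mass zero, since $W_k$ vanishes at $\pm\infty$. Taking total masses gives (16) for the second marginal of $\pi_i$. Integration by parts gives

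$$
\int(|x|+|a|-|x-a|)\,W_k''(dx)=2w(k)-2W_k(a).
$$

Also $\int(k-l)^+\,d(\pi_i-\pi_{i-1})=-2\int_0^kw'=-2w(k)$. Hence, by (15),

$$
(\pi_{i-1}G-\pi_iG)(da\times[0,k])=2W_k(a)\,da .
$$

The right-hand side is nonnegative and increasing in $k$, so $\pi_iG\le\pi_{i-1}G$. Applying Rost's theorem after $\tau_{i-1}$, with a fresh uniform variable, we obtain $\tau_i\ge\tau_{i-1}$ with $Z_{\tau_i}\sim\pi_i$.

The occupation formula now gives, with equality for almost every $a$,

$$
\mathbb E\int_{\tau_{i-1}}^{\tau_i}\mathbf 1_{A_k}(L_t)\,dL^a_t\le2V_k(a),\qquad \mathbb E\big[L^a_{\tau_i}-L^a_{\tau_{i-1}}\big]\le2D(a). \tag{18}
$$

Both random variables are increments of $L^a$ over time intervals, so they are continuous in $a$. Fatou's lemma extends (18) to every $a$. Summing the second inequality over $i$ at $a=0$ and using (3), we see that $\tau_n$ is UI.

(ii) By Lemma 2.4, for each rational $k$ we have $V_k(B_{\tau_i})=0$ almost surely on $\{L_{\tau_i}\notin A_k\}$. Hence $Z_{\tau_i}\in R_i$. In case (min) this also shows that $\psi_i$ is not identically infinite.

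Fix a rational $k$. Let $I=[\tau_{i-1},\tau_i\wedge\rho_k)$ in case (max) and $I=[\tau_{i-1}\vee\rho_k,\tau_i)$ in case (min). By (18) and continuity in $a$, almost surely no $L^a$ with $V_k(a)=0$ increases during $I$. Let $\sigma$ be the first visit of $B$ to $\{V_k=0\}$ from the left endpoint of $I$ onwards. By the strong Markov property, the local time at level $B_\sigma$ increases immediately after $\sigma$. So $\sigma\notin I$, and $V_k(B_t)>0$ throughout $I$. Letting $k$ vary gives (6) on $[\tau_{i-1},\tau_i)$, and Theorem 2.2 applies.

(iii) On the given event the infimum is at most $\tau_i$, because $Z_{\tau_i}\in R_i$. For the converse, fix $\varepsilon>0$ and let $\sigma$ be the first entrance, at or after $\tau_{i-1}$, to $R_i\cap\{|x|\ge\varepsilon,\ l\ge\varepsilon\}$. It suffices to show that $\sigma\ge\tau_i$.

In case (max), let $\mathcal C$ be the countable set of suprema of $\psi_i$ over open intervals with rational endpoints. Almost surely $L$ has no interval of constancy at a positive level in $\mathcal C$. On $\{\sigma<\infty\}$, $L$ is constant just after $\sigma$, so $L_\sigma\notin\mathcal C$. Every neighbourhood of $B_\sigma$ therefore contains a point where $\psi_i>L_\sigma$. The path visits such points immediately after $\sigma$, so (6) excludes $\sigma<\tau_i$. In case (min) use infima in place of suprema. □

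Denote the two embeddings by $(\tau_i^{\max})$ and $(\tau_i^{\min})$.

**Corollary 2.6.** *For every $(\tau_i)\in\mathcal T(\mu_0,\dots,\mu_n)$, every $i$ and every continuous convex $F$,*

$$
\mathbb E F(L_{\tau_i^{\min}})\le\mathbb E F(L_{\tau_i})\le\mathbb E F(L_{\tau_i^{\max}}).
$$

*Proof.* The first $i$ steps of the construction involve only $\mu_0,\dots,\mu_i$, so we may assume that $i=n$. For Lipschitz $F$, take expectations in Theorem 2.2 and use Theorem 2.5(ii). A general $F$ is an increasing limit of convex Lipschitz functions. □

The passage to a continuum of marginals uses a compactness argument of the kind found in [14].

**Corollary 2.7.** *Let $(\mu_t)_{0\le t\le1}$ increase in convex order. Consider increasing families of UI times with $\tau_0=0$ and $B_{\tau_t}\sim\mu_t$, on arbitrary filtered spaces. There is one that maximizes $L_{\tau_t}$ in convex order for all $t$ simultaneously, and one that minimizes it.*

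*Proof.* Choose a countable dense set $I\subset[0,1]$ containing $0$, $1$ and the discontinuities of $t\mapsto\int\sqrt{1+x^2}\,d\mu_t$. Take finite sets $I_j\uparrow I$ containing $0$ and $1$. Let $(\tau^j_t)_{t\in I_j}$ be given by Theorem 2.5, and set $\tau^j_t=0$ for other $t$. These times are tight, since for all $T,m>0$

$$
\mathbb P(\tau^j_1>T)\le\mathbb P(L_T\le m)+m^{-1}\int|x|\,d\mu_1 .
$$

Pass to a subsequential limit in law of $(B,L,(\tau^j_t)_{t\in I})$. In the limit, the increments of $B$ after any time $s$ remain independent of $(B_{\cdot\wedge s},(\tau_t\wedge s)_{t\in I})$. So the $\tau_t$ are stopping times of a filtration in which $B$ is a Brownian motion. They embed the $\mu_t$, and are UI by Fatou's lemma and (3). The means of the local times are fixed by the marginals, and $\mathbb E[L_{\tau^j_t}\wedge k]$ converges. Corollary 2.6 therefore gives extremality for $t\in I$.

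For $t\notin I$, put $\tau_t=\inf\{\tau_s:s\in I,\ s>t\}$. The law of $B_{\tau_t}$ dominates $\mu_t$ in convex order and gives the same integral to the strictly convex function $\sqrt{1+x^2}$, so it is $\mu_t$. For this family and for any competitor, equality in (3) shows that $L_{\tau_s}\to L_{\tau_t}$ in $L^1$ as $s\downarrow t$. Extremality follows at $t$. □

**Example 2.8.** Let $\mu_0=\delta_0$, and let $\mu_1$ and $\mu_2$ be uniform on $\{\pm1\}$ and $\{\pm\frac12,\pm2\}$. In the second step of case (max) we have $\nu_k=(1-e^{-k})\mu_1$, and

$$
r(\nu_k,v)=\max\Big\{-4v,\ \tfrac18-\tfrac12e^{-k}-v,\ -e^{-k}\Big\},\qquad v_2(k)=\tfrac18\big((1-2e^{-k/2})^+\big)^2 .
$$

The boundary $\psi_2$ equals $\log4$ for $|x|\le\frac12$, zero for $\frac12<|x|<2$, and $\infty$ for $|x|\ge2$. It is not monotone in $|x|$. By (16), the largest value of $\mathbb E L_{\tau_2}^2$ is $\frac72+\log2\approx4.19$. The sharp bound using $\mu_2$ alone is $\frac{17}4+\frac34\log2\approx4.77$.

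### 2.3. Financial applications

Let $X$ be a forward price minus a fixed strike, and suppose that $X$ is a continuous martingale. Call prices at $n$ maturities determine the laws $\mu_1,\dots,\mu_n$ of $X$ at those dates. Since $\mu_0$ is arbitrary, the strike need not equal the initial price. After a time change, Corollary 2.6 and (16) give the extreme model prices of a convex claim on the local time at the strike.

Inequality (1) is the corresponding hedge. Its static part pays $H_i(X)$ at the $i$th maturity. For the dynamic part, Lemma 2.1, whose proof applies from any starting point, shows that $u_i(\cdot,l)$ is concave (max) or convex (min) on each half-line. The martingale $N^i$ is a stochastic integral against $B$, and the Itô–Tanaka formula during excursions from zero identifies its integrand. The holding in the $i$th period is thus the bounded quantity $\partial_xu_i(X,L)-\kappa\operatorname{sgn}X$.

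## 3. Non-convex functions of the local time

From now on $B_0=0$, $\mu$ is a centered law, and $\mathcal T(\mu)$ is the set of UI times embedding $\mu$. We first determine the possible laws of $L_\tau$, and then derive a sharp inequality from a maximizing law.

Pair the positive and negative parts of $\mu$, moving outwards from zero and matching first moments, as in Vallois' construction (see [9, Section 2.2]). Parameterizing by the mass used gives

$$
\mu=\int_0^1\chi_s\,ds, \tag{19}
$$

where $\chi_s$ is the centered law on $\{-x_-(s),x_+(s)\}$. The functions $x_\pm$ are increasing, vanish for $s\le\mu(\{0\})$ and are positive afterwards. Put

$$
b_\mu(s)=\int|x|\,d\chi_s=\frac{2x_+(s)x_-(s)}{x_+(s)+x_-(s)},
$$

with $0/0=0$. For symmetric $\mu$ this is the quantile function of $|x|$.

For $b\ge0$ on $(0,1)$, write $b\prec b_\mu$ if $\int b=\int b_\mu$ and $\int(b-\theta)^+\le\int(b_\mu-\theta)^+$ for all $\theta>0$. This is the convex order under Lebesgue measure. Define

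$$
\ell_b(s)=\int_0^s\frac{b(p)}{1-p}\,dp,\qquad 0\le s<1,
$$

and note that $\int_0^1\ell_b=\int_0^1b$.

**Lemma 3.1.** *There is a Borel function $a:(0,\infty)\to[-1,1]$ such that $J_\theta(x)=(|x|+a(\theta)x-\theta)^+$ satisfies $\int J_\theta\,d\mu=\int_0^1(b_\mu-\theta)^+$ for every $\theta>0$.*

*Proof.* For $s>\mu(\{0\})$, let $a_+(s)=\theta/x_+(s)-1$ and $a_-(s)=1-\theta/x_-(s)$. The first decreases and exceeds $-1$, while the second increases and is below $1$. Therefore

$$
a(\theta)=\max\Big\{-1,\ \sup_s\min\{a_+(s),a_-(s)\}\Big\}
$$

lies between $a_+(s)$ and $a_-(s)$ for every such $s$. This says that $|x|+a(\theta)x-\theta$ does not change sign on the support of $\chi_s$. Hence $\int J_\theta\,d\chi_s=(b_\mu(s)-\theta)^+$, which also holds when $\chi_s=\delta_0$. Now integrate in $s$. □

**Theorem 3.2.** *A function $\ell$ on $(0,1)$ is the quantile function of $L_\tau$ for some $\tau\in\mathcal T(\mu)$ if and only if $\ell=\ell_b$ for some $b\prec b_\mu$.*

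*Proof.* Let $\tau\in\mathcal T(\mu)$ and $(X,\Lambda)=(B_\tau,L_\tau)$. Tanaka's formula at $\tau\wedge\rho_k$ gives the classical identity

$$
\mathbb E[X^\pm;\Lambda\le k]=\tfrac12\mathbb E[\Lambda\wedge k],\qquad k\ge0. \tag{20}
$$

So $\mathbb E[X\mid\Lambda]=0$, and $X=0$ almost surely on every atom of $\Lambda$. Write $\Lambda=\ell(S)$ with $S$ uniform, randomizing on the atoms. Then $\mathbb E[X\mid S]=0$.

Let $b(s)=\mathbb E[\,|X|\mid S=s]$. Jensen's inequality gives $\int(b-\theta)^+\le\mathbb E J_\theta(X)$, so $b\prec b_\mu$ by Lemma 3.1. Taking $k=\ell(s)$ in (20) gives

$$
\int_0^sb=\int_0^s\ell+(1-s)\ell(s). \tag{21}
$$

Thus $\ell$ is locally absolutely continuous, $\ell(0+)=0$ and $(1-s)\ell'=b$. That is, $\ell=\ell_b$.

Conversely, let $b\prec b_\mu$. Laws in convex order admit a martingale coupling (Strassen [21]), so there are uniform variables $S,S'$ with $\mathbb E[b_\mu(S')\mid S]=b(S)$. Given $(S,S')$, draw $X$ from $\chi_{S'}$, and put $\Lambda=\ell_b(S)$. Then $X\sim\mu$ and $\mathbb E[X^\pm\mid S]=b(S)/2$. Since $\ell_b$ is continuous and satisfies (21), identity (20) holds.

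Let $\pi$ be the law of $(X,\Lambda)$. By (15) and (20),

$$
(\delta_{(0,0)}G-\pi G)(da\times[0,k])=\mathbb E\big[\,|X-a|-|a|+X\operatorname{sgn}a;\ \Lambda\le k\big]\,da .
$$

The integrand is nonnegative, so Rost's theorem yields $\tau$ with $Z_\tau\sim\pi$. We have $\mathbb E L^a_\tau=\mathbb E|X-a|-|a|$ for almost every $a$. Fatou's lemma gives $\mathbb E L_\tau\le\mathbb E|X|$, so $\tau$ is UI by (3). □

**Corollary 3.3.** *For $\tau\in\mathcal T(\mu)$ and $0<s<1$, the $s$-quantile $\ell(s)$ of $L_\tau$ satisfies*

$$
\int_0^s\frac{b_\mu(s-p)}{1-p}\,dp\ \le\ \ell(s)\ \le\ \int_0^s\frac{b_\mu(1-s+p)}{1-p}\,dp=:\bar\ell(s). \tag{22}
$$

*For each $s$, both bounds are attained. Consequently, for $k>0$,*

$$
\sup_{\tau\in\mathcal T(\mu)}\mathbb P(L_\tau\ge k)=\sup\{1-s:\ \bar\ell(s)\ge k\}.
$$

*Proof.* If $b\prec b_\mu$ and $E$ has measure $q$, then $\int_0^qb_\mu\le\int_Eb\le\int_{1-q}^1b_\mu$. Applying this to the superlevel sets of $p\mapsto\mathbf 1_{\{p<s\}}/(1-p)$ gives (22). Equality holds for rearrangements of $b_\mu$ that agree on $(0,s)$ with $b_\mu(s-p)$ and with $b_\mu(1-s+p)$, respectively. Finally, since $\ell$ is continuous, $\mathbb P(L_\tau\ge k)\ge1-s$ if and only if $\ell(s)\ge k$. □

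For bounded Borel functions $\gamma,\eta$ on $\mathbb R_+$, put $\Gamma(l)=\int_0^l\gamma$ and

$$
M_t=\gamma(L_t)|B_t|+\eta(L_t)B_t-\Gamma(L_t).
$$

These are the local martingales used in [9]; see also [17, Section VI.4]. They are continuous and dominated by a multiple of $|B|+L$, so $\mathbb E M_\tau=0$ for every UI time $\tau$.

**Theorem 3.4.** *Let $\mu$ be centered and let $F:\mathbb R_+\to\mathbb R$ be any Lipschitz function. There are a Lipschitz function $H$ and bounded Borel functions $\gamma,\eta$ such that, almost surely,*

$$
H(B_t)\ge M_t+F(L_t)\qquad\text{for all }t\ge0, \tag{23}
$$

*with equality at some $\tau\in\mathcal T(\mu)$. In particular, $\max_{\tau\in\mathcal T(\mu)}\mathbb E F(L_\tau)=\int H\,d\mu$.*

*Proof.* Let $K$ be a Lipschitz constant of $F$. We begin with a compactness observation. Suppose that $b_j\prec b_{\mu_j}$ and $b_{\mu_j}\to b_\mu$ in $L^1$. Then $(b_j)$ is uniformly integrable, so a subsequence converges weakly in $L^1$, and its limit satisfies $b\prec b_\mu$. Along this subsequence $\ell_{b_j}\to\ell_b$ pointwise, and in $L^1$ by Scheffé's lemma. In particular, $\int_0^1F(\ell_b)$ attains its maximum over $b\prec b_\mu$.

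*Step 1.* Assume that $F$ is $C^1$, and that $x_\pm$ are bounded and bounded away from zero. Let $b$ be a maximizer. It is also bounded and bounded away from zero, so $\ell=\ell_b$ is a locally bi-Lipschitz bijection from $[0,1)$ to $\mathbb R_+$. Put

$$
\Sigma(s)=\frac1{1-s}\int_s^1F'(\ell(p))\,dp\in[-K,K].
$$

The set $\{\tilde b:\tilde b\prec b_\mu\}$ is convex. Differentiating along segments and using Fubini's theorem shows that $b$ maximizes $\int\Sigma\tilde b$ over it.

For $|y|\le K$, let $E_y=\{\Sigma>y\}$ and $\theta(y)=b_\mu(1-|E_y|)$, where $b_\mu$ is extended to $[0,1]$ by its limits. For every $\tilde b\prec b_\mu$,

$$
\int_{E_y}(\tilde b-\theta(y))\le\int_0^1(\tilde b-\theta(y))^+\le\int_0^1(b_\mu-\theta(y))^+ . \tag{24}
$$

A rearrangement of $b_\mu$ ordered in the same way as $\Sigma$ gives equality throughout, for all $y$. Since

$$
\int\Sigma\tilde b=-K\int b_\mu+\int_{-K}^K\int_{E_y}\tilde b\,ds\,dy,
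$$

the maximizer $b$ must give equality throughout (24) for almost every $y$.

It follows that, for almost every $s$, we have $b(s)\ge\theta(y)$ for almost all $y<\Sigma(s)$, and $b(s)\le\theta(y)$ for almost all $y>\Sigma(s)$. Put $C(y)=\int_{-K}^y\theta$. Then $y\mapsto C(y)-b(s)y$ is minimal on $[-K,K]$ at $\Sigma(s)$. Both $\Sigma$ and $C\circ\Sigma$ are locally Lipschitz, so almost everywhere

$$
(C\circ\Sigma)'=b\,\Sigma'=\big(\Sigma-F'(\ell)\big)\ell' .
$$

Define $\gamma=\Sigma\circ\ell^{-1}$. Integrating the last identity gives $C(\gamma(l))=\Gamma(l)-F(l)+c_0$ for a constant $c_0$. Now set

$$
\eta(l)=\int_{-K}^{\gamma(l)}a(\theta(y))\,dy,\qquad H(x)=c_0-K|x|+\int_{-K}^KJ_{\theta(y)}(x)\,dy .
$$

Bound $J_{\theta(y)}(x)$ below by $|x|+a(\theta(y))x-\theta(y)$ for $y<\gamma(l)$, and by zero otherwise. This gives, for all $x$ and $l$,

$$
H(x)\ge\gamma(l)|x|+\eta(l)x-\Gamma(l)+F(l). \tag{25}
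$$

Fubini's theorem gives $\int_0^1\Gamma(\ell)=\int_0^1\Sigma b$. So, by Lemma 3.1 and equality in (24),

$$
\int H\,d\mu=c_0+\int_0^1\Sigma b-\int_0^1C(\Sigma)=\int_0^1F(\ell_b). \tag{26}
$$

Moreover $|\gamma|\le K$, $|\eta|\le2K$, and $H$ is $5K$-Lipschitz.

*Step 2.* In general, approximate $F$ uniformly by $K$-Lipschitz $C^1$ functions $F_j$. Define $\mu_j$ by (19) with $x_\pm$ replaced by $(x_\pm\vee j^{-1})\wedge j$. Since $x_+\wedge x_-\le b_\mu\le2(x_+\wedge x_-)$, dominated convergence gives $b_{\mu_j}\to b_\mu$ in $L^1$. Thus $\mu_j\to\mu$ weakly, with convergence of first absolute moments.

Step 1 supplies $b_j,H_j,\gamma_j,\eta_j$, and (26) shows that $H_j(0)$ is bounded. Along a subsequence, $H_j\to H$ locally uniformly, $(\gamma_j,\eta_j)\to(\gamma,\eta)$ weak-$*$ in $L^\infty$, and $\ell_{b_j}\to\ell_b$ in $L^1$ for some $b\prec b_\mu$. Then $\int H\,d\mu=\int_0^1F(\ell_b)$. Inequality (25) is linear in $(\gamma,\eta)$, so in the limit it holds for almost every $l$ and all $x$.

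For $t>0$ the variable $L_t$ has a density. Hence (23) holds almost surely at all positive rational times, and by continuity at all times. Theorem 3.2 gives $\tau\in\mathcal T(\mu)$ for which $L_\tau$ has quantile function $\ell_b$. The two sides of (23) have the same mean at $\tau$, so they are equal there. □

Applying Theorem 3.4 to $-F$ gives the sharp lower inequality.

**Example 3.5.** Let $\mu$ be uniform on $[-1,1]$, so that $b_\mu(s)=s$. Then (22) reads

$$
s+(1-s)\log(1-s)\le\ell(s)\le-s-(2-s)\log(1-s).
$$

The median of $L_\tau$ therefore ranges from $(1-\log2)/2\approx0.153$ to $(3\log2-1)/2\approx0.540$. The two Vallois embeddings correspond to $b(s)=s$ and $b(s)=1-s$, and have medians $\log2-\frac12\approx0.193$ and $\frac12$. Neither is extremal for this problem.
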